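\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}

\begin{document}

\title[Strict unimodality via graph colorings]
{Strict unimodality of $q$-binomial coefficients\\ via graph colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the Pak--Panova theorem that
$\binom{m+\ell}{m}_q$ is strictly unimodal for all $\ell,m\ge 8$.  Each
inequality comes from one explicit graph, which has only one or two proper
colorings with prescribed class sizes.  No small cases need to be computed.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Let $p_k(\ell,m)$ be the number of partitions of $k$ into at most $\ell$ parts,
each of size at most~$m$.  The generating function of these numbers is the
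\emph{$q$-binomial coefficient}
$$
\binom{m+\ell}{m}_q \, = \, \sum_{k=0}^{\ell m} \, p_k(\ell,m)\, q^k .
$$
Conjugation and complementation of partitions give
$p_k(\ell,m)=p_k(m,\ell)=p_{\ell m-k}(\ell,m)$.  In 1878, Sylvester~\cite{Syl}
settled a conjecture of Cayley by showing that these numbers weakly increase as
long as $k\le \ell m/2$.  In 2013, Pak and Panova showed that every step but
the first is strict, once both parameters are at least~$8$.

\begin{thm}[Pak--Panova~\cite{PP}]\label{t:strict}
If $\ell,m\ge 8$, then
$$
p_{1}(\ell,m) < \ldots < p_{\lfloor \ell m/2\rfloor}(\ell,m)
= p_{\lceil \ell m/2\rceil}(\ell,m) > \ldots > p_{\ell m-1}(\ell,m).
$$
\end{thm}

The earlier proofs combine a structural theorem with a finite computation.
Pak and Panova derive an additivity lemma from the semigroup property of
Kronecker coefficients, and start an induction by computing all cases
$8\le \ell,m\le 15$.  Chen and Jia~\cite{CJ} obtain the additivity lemma more
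simply, from semi-invariants of binary forms, but the base cases remain.
Zanello~\cite{Zan} argues by induction from Zeilberger's KOH
identity~\cite{Zei}, and verifies the small cases directly.  Dhand~\cite{Dha}
uses O'Hara's structure theorem~\cite{O} and inspects the cases
$8\le \ell,m\le 11$.

The proof below uses neither these structural theorems nor a computation, and
has no induction on $\ell$ or~$m$.  By a \emph{graph} we mean a loopless
multigraph.  Given a graph $G$ on the vertices $1,\ldots,\ell$, orient its
edges in any way and put
$$
P_G \, = \prod_{\text{edges } i\to j} (x_i-x_j), \qquad
F_G \, = \sum_{\sigma\in S_\ell} P_G\bigl(x_{\sigma(1)},\ldots,x_{\sigma(\ell)}\bigr).
$$
The orientation affects only the sign of~$F_G$.  Our contribution is the
following statement.

\begin{lemma}[Graph Lemma]\label{l:graph}
Let $\ell,m\ge 8$, where $\ell$ is odd or $m$ is even.  For every integer $k$
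with $2\le k\le \ell m/2$, there is a graph $G$ with $\ell$ vertices, $k$ edges
and all degrees at most~$m$, such that $F_G\ne 0$.
\end{lemma}

Section~\ref{s:semi} proves two classical facts: such a graph forces
$p_k(\ell,m)>p_{k-1}(\ell,m)$, and the values of $F_G$ are sums over proper
colorings of~$G$.  The graphs are built in Section~\ref{s:proofs}.  The closest
earlier construction is due to Mulay~\cite{Mul}; we compare the two in
Section~\ref{s:fin}.

\section{Semi-invariants and colorings}\label{s:semi}

\noindent
Let $W$ be the space of real polynomials in $x_1,\ldots,x_\ell$ of degree at
most $m$ in each variable.  Let $V_k\subset W$ consist of those which are
symmetric and homogeneous of degree~$k$.  The basis of monomial symmetric
polynomials shows that $\dim V_k=p_k(\ell,m)$.  Define
$$
D \, = \, \sum_{i=1}^\ell \frac{\partial}{\partial x_i}\,, \qquad
U \, = \, \sum_{i=1}^\ell \Bigl(m x_i - x_i^2\,\frac{\partial}{\partial x_i}\Bigr).
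$$
A polynomial $F\in V_k$ with $DF=0$ is called a \emph{semi-invariant}.

\begin{lemma}\label{l:syl}
Let $1\le k\le \ell m/2$.  If $V_k$ contains a semi-invariant $F\ne 0$, then
$p_k(\ell,m)>p_{k-1}(\ell,m)$.
\end{lemma}

\begin{proof}
In one variable we have
$$
Dx^a=a\,x^{a-1}, \qquad Ux^a=(m-a)\,x^{a+1}, \qquad (DU-UD)\,x^a=(m-2a)\,x^a .
$$
Operators in different variables commute.  Hence $D$ and $U$ preserve~$W$, we
have $UV_{k-1}\subseteq V_k$, and $DU-UD$ acts on $V_{k-1}$ as the positive
scalar $\ell m-2k+2$.

Give $W$ the inner product in which the monomials
$x_1^{a_1}\cdots x_\ell^{a_\ell}$ are orthogonal, with squared norms
$\prod_i a_i!\,(m-a_i)!$.  Then $U$ and $D$ are adjoint, since in one variable
$$
\langle Ux^a,x^{a+1}\rangle \, = \, (a+1)!\,(m-a)! \, = \, \langle x^a,Dx^{a+1}\rangle
\qquad (0\le a<m).
$$
For all $f\in V_{k-1}$ we therefore have
$$
\|Uf\|^2 = \|Df\|^2+(\ell m-2k+2)\,\|f\|^2
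\qquad\text{and}\qquad
\langle Uf,F\rangle=\langle f,DF\rangle=0 .
$$
So $U\colon V_{k-1}\to V_k$ is injective, and its image does not contain~$F$.
\end{proof}

Now take indeterminates $z_1,\ldots,z_r$, called \emph{colors}.  A
\emph{coloring of type} $(n_1,\ldots,n_r)$, where $n_1+\ldots+n_r=\ell$, gives
each vertex $i$ a color $\kappa_i$ so that $z_j$ is used exactly $n_j$ times.
It is \emph{proper} if adjacent vertices have different colors.

\begin{lemma}\label{l:col}
Suppose that the sum of $P_G(\kappa_1,\ldots,\kappa_\ell)$ over all proper
colorings $\kappa$ of some fixed type is nonzero.  Then $F_G\ne 0$.  In
particular, $F_G\ne0$ if $G$ has exactly one proper coloring of some type.
\end{lemma}

\begin{proof}
In $F_G$, set $n_1$ of the variables equal to $z_1$, the next $n_2$ equal to
$z_2$, and so on.  The result is
$n_1!\cdots n_r!\,\sum_\kappa P_G(\kappa_1,\ldots,\kappa_\ell)$, where $\kappa$
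runs over all colorings of type $(n_1,\ldots,n_r)$.  A term of this sum is
nonzero if and only if $\kappa$ is proper.
\end{proof}

\begin{rem}
Lemma~\ref{l:syl} is part of the Cayley--Sylvester theorem~\cite{Syl}, and its
proof is the standard $\mathfrak{sl}_2$ argument (cf.~\cite{Pro}).  The
polynomials $F_G$ go back to Sylvester~\cite{Syl2} and Petersen~\cite{Pet}.
It is well known that $P_G$ detects proper colorings (see e.g.~\cite{AT}).
\end{rem}

\section{The proofs}\label{s:proofs}

\begin{proof}[Proof of Lemma~\ref{l:graph}]
We use two colors when $k$ is small, and three colors otherwise.

\medskip\noindent
\emph{Case 1: $2\le k\le \ell+5$.}
Let $s=\lceil k/8\rceil$.  Then $s\le (\ell+12)/8\le \ell/3$.  Since
$2s\le k\le 8s$, we can write $k=k_1+\ldots+k_s$ with $2\le k_i\le 8$.  Take
$s$ disjoint paths on three vertices, and replace one edge of the $i$-th path
by $k_i-1$ parallel edges.  Add $\ell-3s$ isolated vertices.  The resulting
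graph $G$ has $k$ edges, and its degrees are at most $8\le m$.

In a proper coloring of type $(s,\ell-s)$, the first color occurs on each of
the $s$ paths.  It therefore occurs exactly once on each path, necessarily at
the middle vertex, and nowhere else.  So there is exactly one such coloring,
and $F_G\ne 0$ by Lemma~\ref{l:col}.

\medskip\noindent
\emph{Case 2: $\ell+5<k\le \ell m/2$.}
Let $H$ consist of a path $w_1w_2\ldots w_{\ell-2}$, a vertex $u$ joined to
$w_1,\ldots,w_6$, and a vertex $v$ joined to $w_1$ and~$w_2$.  All its degrees
are at most~$6$.

\begin{center}
\begin{tikzpicture}[scale=1.05]
\draw (1,0)--(7.4,0);
\draw[dotted,thick] (7.5,0)--(8.5,0);
\draw (8.6,0)--(9,0);
\foreach \i in {1,...,6} {\draw (3.5,1.1)--(\i,0);}
\draw (1,0)--(1.5,-0.9)--(2,0);
\foreach \i in {3,...,7} {\fill (\i,0) circle (2pt) node[below] {$w_{\i}$};}
\fill (1,0) circle (2pt) node[below left] {$w_1$};
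\fill (2,0) circle (2pt) node[below right] {$w_2$};
\fill (9,0) circle (2pt) node[below] {$w_{\ell-2}$};
\fill (3.5,1.1) circle (2pt) node[above] {$u$};
\fill (1.5,-0.9) circle (2pt) node[below] {$v$};
\end{tikzpicture}
\end{center}

\noindent
Split the vertices into three classes
$$
A=\{u,v\}, \qquad B=\{w_2,w_4,\ldots\}, \qquad C=\{w_1,w_3,\ldots\},
$$
of sizes $2$, $b$ and~$c$.  Here $b=\lfloor \ell/2\rfloor-1\ge 3$, while $c=b$
for even~$\ell$, and $c=b+1$ for odd~$\ell$.  Write $\al$, $\be$, $\ga$ for the
numbers of $AB$-, $AC$- and $BC$-edges of a graph on these vertices.  For $H$
we have $(\al,\be,\ga)=(4,4,\ell-3)$, which makes $\ell+5$ edges in all.

\smallskip

\emph{The graph.}  Put $t=m$ for even~$\ell$, and $t=\lceil m/2\rceil$ for
odd~$\ell$.  Add edges to $H$ one at a time, in three stages:
\begin{enumerate}
\item add $AC$-edges until $\be=2m-t$;
\item add $BC$-edges until $\ga=bm-t$;
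\item add $AB$-edges until $\al=t$.
\end{enumerate}
These targets are at least the initial values, since
$$
2m-t\ge m>4, \qquad bm-t\ge 8(b-1)\ge 2b\ge \ell-3, \qquad t\ge 4 .
$$
At the targets, the sums of the degrees over $A$, $B$ and $C$ are
$$
\al+\be=2m, \qquad \al+\ga=bm, \qquad \be+\ga=(b+2)m-2t\le cm .
$$
Thus, whenever an edge is still to be added between two classes, both classes
have average degree less than~$m$.  We choose a vertex of degree less than $m$
in each and join them, so no degree ever exceeds~$m$.  The final number of
edges is $(b+2)m-t=\lfloor \ell m/2\rfloor$.  Let $G$ be the graph obtained at
the moment when there are exactly $k$ edges.

\smallskip

\emph{Its colorings.}  Consider a proper coloring of $G$ of type $(2,b,c)$,
with colors $x,y,z$.  Each of the triangles $uw_1w_2$, $uw_3w_4$, $uw_5w_6$
contains the color~$x$.  As $x$ is used only twice, $u$ has color~$x$.  Then
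$w_1,w_2$ have colors $y,z$ in some order, so $v$ has color~$x$ too.  Hence $y$
and $z$ alternate along the whole path, and $(A,B,C)$ is colored either
$(x,y,z)$ or $(x,z,y)$.  Both colorings are proper, but the second has type
$(2,b,c)$ only when $b=c$.

If $\ell$ is odd, the coloring is therefore unique, and $F_G\ne0$ by
Lemma~\ref{l:col}.  Suppose that $\ell$ is even, so that $m$ is even by
assumption.  With the edges oriented $A\to B$, $A\to C$ and $B\to C$, the sum
in Lemma~\ref{l:col} equals
$$
(y-z)^\ga\,\Bigl[(x-y)^\al(x-z)^\be \, + \, (-1)^\ga\,(x-y)^\be(x-z)^\al\Bigr].
$$
This vanishes only if $\al=\be$ and $\ga$ is odd.  Since $k>\ell+5$, at least
one edge was added to~$H$.  If the last edge of $G$ was added in stage (1)
or~(2), then $\al=4<\be$.  If it was added in stage~(3), then $\ga=(b-1)m$ is
even.  In either case $F_G\ne 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:strict}]
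Since $p_k(\ell,m)=p_{\ell m-k}(\ell,m)$, it suffices to show that
$p_k(\ell,m)>p_{k-1}(\ell,m)$ for $2\le k\le \ell m/2$.  Exchanging $\ell$
and $m$ if necessary, we may assume that $\ell$ is odd or $m$ is even.  Let $G$
be given by Lemma~\ref{l:graph}.  It has $k$ edges and degrees at most~$m$, so
$F_G\in V_k$.  The derivation $D$ kills every difference $x_i-x_j$, so
$DF_G=0$.  As $F_G\ne0$, Lemma~\ref{l:syl} gives the inequality.
\end{proof}

\section{Final remarks}\label{s:fin}

\subsection{}
The problem of deciding when $F_G\ne 0$ was raised by Sylvester and Petersen;
see~\cite{Sab} for its history.  Mulay~\cite[Thm.~1]{Mul} gave a sufficient
condition by collapsing the variables within blocks of vertices, as in
Lemma~\ref{l:col}, with a parity condition for blocks of equal size.  He used it
to bound $p_k(\ell,m)-p_{k-1}(\ell,m)$ from below when $m$ and $k$ are
sufficiently large.  His criterion requires any two vertices in different blocks
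to be adjacent, so some degree is at least~$\ell/2$.  The new point here is that
prescribing a color class of size two lets the sparse graph $H$ force the
coloring.  This is what allows us to reach all $\ell,m\ge 8$.

In a different setting, Bl\"aser, D\"orfler and Ikenmeyer~\cite{BDI} used proper
$3$-colorings to show that highest weight vectors are hard to evaluate.

\subsection{}
The semi-invariants above are explicit.  For example, for
$(\ell,m,k)=(9,10,45)$ we get
$$
F_G(x,x,y,y,y,z,z,z,z)\,=\,2!\,3!\,4!\,(x-y)^5(x-z)^{15}(y-z)^{25},
$$
which certifies that $p_{45}(9,10)>p_{44}(9,10)$.

\subsection{}
Pak and Panova also list the pairs with $\min\{\ell,m\}\le 7$ for which strict
unimodality fails~\cite[Thm.~6]{PP}.  These lie outside Theorem~\ref{t:strict},
and we do not rederive the list.  It contains $(7,10)$, so the bound $8$ cannot
be lowered.  This exception is visible in our construction.  For
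$(\ell,m,k)=(10,7,35)$ we arrive at $(\al,\be,\ga)=(7,7,21)$, and the two
colorings cancel.  Exchanging $\ell$ and $m$ does not help, because $H$ needs
eight vertices.

\subsection{}
We have shown only that the differences $p_k(\ell,m)-p_{k-1}(\ell,m)$ are
positive.  Larger lower bounds in various ranges are given
in~\cite{Dha,Mul,PP2,Zan}.

\end{document}
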